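\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\M}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{\bf Uniqueness and Multiplicity of Coexistence States in a Competition Model with Large Advection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Two competing species, one diffusing at random and the other also climbing the resource gradient, coexist when the advection is large. It has been conjectured that the coexistence state is then unique and globally attracting. We prove this in every dimension, for every non-degenerate resource function and all but finitely many diffusion rates of the random disperser. On an interval with interior maxima no rate is excluded. The maxima may also fill submanifolds, on which we identify the limiting equation. Without non-degeneracy the conjecture is false: there is a smooth resource function, with a single degenerate critical point, for which the number of stable coexistence states is unbounded as the advection tends to infinity.\\
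Math. Subj. class: 35B40 (35J57 35K57 92D25)
\end{abstract}

\section{Introduction}

How a population should move in an uneven habitat is a basic question of spatial ecology (see \cite{CC,LLL}). Belgacem and Cosner \cite{BC} described a population that diffuses and also climbs the gradient of its growth rate $m(x)$ by
\begin{equation}\label{single}
\begin{cases}
u_t=\nabla\cdot(d_1\nabla u-\alpha u\nabla m)+u(m-u)&\text{in }\Omega\times(0,\infty),\\
d_1\partial_\nu u-\alpha u\,\partial_\nu m=0&\text{on }\partial\Omega\times(0,\infty).
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^N$ is a smooth bounded domain with outer normal $\nu$, $d_1>0$ is the diffusion rate, and $\alpha\ge0$ is the advection rate. To find out whether such behavior pays, Cantrell, Cosner and Lou \cite{CCL1,CCL2} let this population compete with an otherwise identical one that moves at random, with rate $d_2>0$:
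\begin{equation}\label{sys}
\begin{cases}
U_t=\nabla\cdot(d_1\nabla U-\alpha U\nabla m)+U(m-U-V)&\text{in }\Omega\times(0,\infty),\\
V_t=d_2\Delta V+V(m-U-V)&\text{in }\Omega\times(0,\infty),\\
d_1\partial_\nu U-\alpha U\partial_\nu m=\partial_\nu V=0&\text{on }\partial\Omega\times(0,\infty).
\end{cases}
\end{equation}
A steady state with $U,V>0$ is called a \emph{coexistence state}. Our standing assumption is
\begin{description}
\item[(H1)] $m\in C^\infty(\overline\Omega)$ is non-constant and $\int_\Omega m>0$.
\end{description}
It guarantees a unique positive solution $\theta$ of
\[
d_2\Delta\theta+\theta(m-\theta)=0\ \text{ in }\Omega,\qquad\partial_\nu\theta=0\ \text{ on }\partial\Omega .
\]
For $\alpha=0$ the slower diffuser excludes the faster one \cite{DHMP}. Large advection leads to a different outcome.

\begin{theorem}[Cantrell--Cosner--Lou \cite{CCL2}]\label{CCL}
Suppose that the critical set of $m$ has measure zero and that $m$ attains its maximum at an isolated critical point. Then \eqref{sys} has at least one stable coexistence state for all large $\alpha$.
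\end{theorem}

The reason is that $U$ retreats to the maxima of $m$ and leaves the rest of the habitat to $V$. This was established for isolated maxima by Chen and Lou \cite{CL}, Lam \cite{L1,L2}, and Lam and Ni \cite{LN1}. Those results describe every coexistence state to leading order, but they do not count the states, so they leave the long-time behavior of \eqref{sys} undetermined. Following the bifurcation analysis in \cite{ALL}, Lam, Liu and Lou \cite[Section 4]{LLL} conjectured, for several ranges of the parameters, that the coexistence state is unique and globally stable beyond a critical advection rate. We consider the assertion for large $\alpha$, in the setting of Theorem \ref{CCL}.

\begin{conjecture}\label{conj}
For all large $\alpha$, \eqref{sys} has exactly one coexistence state, and it is globally asymptotically stable.
\end{conjecture}

The uniqueness theory of He and Ni \cite{HN}, extended to advective systems by Zhou and Xiao \cite{ZX}, uses integral identities in which both species carry the same weight. In \eqref{sys} the weights differ by the factor $e^{\alpha m/d_1}$. The closest result we know for large $\alpha$ is due to Lam and Ni \cite{LN2}. They derived a limiting system in one dimension and proved uniqueness for that system when one diffusion rate is large.

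In this paper we prove Conjecture \ref{conj} for generic data and disprove it in general. Let $\M$ be the set of local maximum points of $m$ in $\overline\Omega$. For the positive result we assume the following.
\begin{description}
\item[(H2)] $\M$ is a finite disjoint union of \emph{peaks} $\Gamma_1,\dots,\Gamma_n$. Each $\Gamma_j$ is either
\begin{enumerate}
\item[(a)] a compact connected smooth submanifold of $\Omega$ without boundary, of codimension $k_j\in\{1,\dots,N\}$, along which $D^2m$ is negative definite in the normal directions; or
\item[(b)] a point of $\partial\Omega$ at which $\partial_\nu m>0$ and the Hessian of $m|_{\partial\Omega}$ is negative definite. In this case we put $k_j=N+1$.
\end{enumerate}
\item[(H3)] At each critical point of $m$ in $\Omega\setminus\M$, $D^2m$ has a positive eigenvalue. At each critical point of $m|_{\partial\Omega}$ outside $\M$ where $\partial_\nu m\ge0$, the Hessian of $m|_{\partial\Omega}$ has a positive eigenvalue.
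\end{description}
For $N=1$ the boundary conditions in these hypotheses just say that $m'\ne0$ at the endpoints. Both hypotheses hold if $m$ and $m|_{\partial\Omega}$ are Morse functions and $\nabla m\neq0$ on $\partial\Omega$. Such functions are open and dense in $C^\infty(\overline\Omega)$.

Let $m_j$ be the value of $m$ on $\Gamma_j$. If $\dim\Gamma_j>0$, let $\sigma_j$ be the probability density on $\Gamma_j$ proportional to $|\det D^2_\perp m|^{-1/2}$, where $D^2_\perp m$ is the normal Hessian, and put
\[
L_j\varphi=d_1\sigma_j^{-1}\operatorname{div}_{\Gamma_j}(\sigma_j\nabla_{\Gamma_j}\varphi).
\]
If $\Gamma_j$ is a point, put $\sigma_j=1$ and $L_j=0$. Let $\lambda_j$ be the largest eigenvalue of $L_j+m-\theta$ on $\Gamma_j$. For a point $x_j$ this is simply $m(x_j)-\theta(x_j)$. We call $\Gamma_j$ a \emph{source}, \emph{neutral}, or a \emph{sink} according as $\lambda_j>0$, $\lambda_j=0$, or $\lambda_j<0$. A highest peak is always a source, since $\theta<\max m$ by the maximum principle.

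\begin{theorem}\label{main1}
Assume \textup{\textbf{(H1)}--\textbf{(H3)}} and one of the following conditions:
\begin{enumerate}
\item[(i)] no peak is neutral;
\item[(ii)] exactly one peak is neutral, and it is an interior point;
\item[(iii)] $N=1$ and all peaks are interior.
\end{enumerate}
Then for all large $\alpha$, \eqref{sys} has exactly one coexistence state. It is linearly stable, and it attracts every solution whose two initial densities are nonnegative and not identically zero.

For given $m$ and $d_1$, condition \textup{(i)} holds for all but finitely many $d_2>0$.
\end{theorem}

No diffusion rates are excluded when there is only one peak, as for $m'>0$ on a closed interval, or when there are two peaks, both interior points. On the other hand, a single degenerate critical point can destroy uniqueness.

\begin{theorem}\label{main2}
Let $\Omega=(0,1)$, and let $d_1,d_2>0$ be arbitrary. There is a positive function $m\in C^\infty([0,1])$ such that:
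\begin{enumerate}
\item[(i)] $m'(0)>0>m'(1)$, and all critical points of $m$ are non-degenerate except one, which is not a global maximum point;
\item[(ii)] for a sequence $\alpha_\ell\to\infty$, system \eqref{sys} with $\alpha=\alpha_\ell$ has at least $\ell$ stable coexistence states.
\end{enumerate}
\end{theorem}

This $m$ has countably many critical points and satisfies the hypotheses of Theorem \ref{CCL}. Hence Conjecture \ref{conj} is false as stated, even for $d_1=d_2$.

The estimates behind Theorem \ref{main1} also answer, for non-degenerate ridges, the question raised in \cite[Section 4]{L1} of whether the population can concentrate on sets of positive dimension. Let $O_j$ be a small neighborhood of $\Gamma_j$ in $\overline\Omega$, and let $\pi:O_j\to\Gamma_j$ be the nearest point projection.

\begin{theorem}\label{main3}
Assume \textup{\textbf{(H1)}--\textbf{(H3)}}, and let $(U_\alpha,V_\alpha)$ be coexistence states with $\alpha\to\infty$. Then $V_\alpha\to\theta$ uniformly. The functions $U_\alpha$ are uniformly bounded, and exponentially small on compact subsets of $\overline\Omega\setminus\M$. Moreover,
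\begin{equation}\label{profile}
\alpha^{k_j/2}\int_{O_j}\Big|U_\alpha-(W_j\circ\pi)\,e^{\alpha(m-m_j)/d_1}\Big|\,dx\to0,
\end{equation}
where $W_j$ is the largest nonnegative solution of
\begin{equation}\label{ridge}
L_jW+W\big(m-\theta-2^{-k_j/2}W\big)=0\quad\text{on }\Gamma_j.
\end{equation}
The statements about $U_\alpha$ also hold for the positive steady state of \eqref{single}, with $W_j\equiv2^{k_j/2}\max\{m_j,0\}$.
\end{theorem}

\begin{remark}
The integral of the exponential in \eqref{profile} is of order $\alpha^{-k_j/2}$, so \eqref{profile} says that the relative error tends to zero. For interior points this is, in a weaker norm, the profile found in \cite{CL,L1,L2}. Concentration on submanifolds has been studied for linear eigenvalue problems, for instance in \cite{HK}.
\end{remark}

Theorems \ref{main1} and \ref{main2} both turn on a feedback loop. An increase of $U$ depletes $V$, and this in turn increases $U$. Since $U$ occupies little volume, the loop is weak provided that $U$ responds in a bounded way to a change in its growth rate. Lemma \ref{key} gives such a bound, by taking concave functions of the ratio of two logistic solutions. Lemma \ref{amp} shows that a suitable drift makes the response arbitrarily large.

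Theorem \ref{main3} is proved first, in Section \ref{s2}. Sections \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{main1} and \ref{main2}, and Section \ref{s5} lists what remains open. Two auxiliary arguments are given in the appendices.

\section{Proof of Theorem \ref{main3}}\label{s2}

We write $d=d_1$. The letters $c,C,\gamma$ denote positive constants independent of $\alpha$. Put $\rho=e^{\alpha m/d}$ and
\[
Au=\nabla\cdot(d\nabla u-\alpha u\nabla m),\qquad\Lc\psi=d\Delta\psi+\alpha\nabla m\cdot\nabla\psi .
\]
The operator $A$ always carries the no-flux condition, and $\Lc$ and $\Delta$ carry the Neumann condition. Thus $A(\rho\psi)=\rho\Lc\psi$ and $\int\psi Au=\int u\Lc\psi$.

For continuous $g$, let $u[g]$ be the largest nonnegative solution of
\[
Au+u(g-u)=0 .
\]
We use the following standard facts \cite{CC}. If the largest eigenvalue of $A+g$ is positive, then $u[g]$ is the unique positive solution. Otherwise $u[g]=0$. It is nondecreasing and continuous in $g$, lies above every nonnegative subsolution, and lies below every positive supersolution. We define $v[f]$ in the same way for the equation $d_2\Delta v+v(m-f-v)=0$.

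After a dilation by $\alpha$, the operator $\alpha^{-2}\Lc$ has bounded coefficients, and $\log\rho$ has bounded oscillation on unit balls. Hence Harnack's inequality and the local maximum principle \cite{GT} hold on the scale $1/\alpha$ with uniform constants, up to the boundary by reflection. In particular, if $f\ge0$ and $-Af\le Mf+b$ with constants $M,b\ge0$, then
\begin{equation}\label{local}
f(x)\le C\Big(\alpha^N\int_{\Omega\cap B_{1/\alpha}(x)}f+b\Big).
\end{equation}

Near an interior peak let $\chi=\operatorname{dist}(\cdot,\Gamma_j)^2$. Near a boundary peak let $\chi=|\tau|^2+t^2$, where $t$ is the distance to $\partial\Omega$ and $\tau$ are normal coordinates on $\partial\Omega$, centered at the peak, of the nearest boundary point. For a small $r>0$ we take disjoint neighborhoods $O_j$ on which $\chi<r^2$, and we put
\[
O=\bigcup_jO_j,\qquad O'=\{\chi<r^2/2\},\qquad h=m_j-m,\quad\rho_j=e^{-\alpha h/d}\ \text{ in }O_j .
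\]
By Taylor's formula, $h$ is comparable to $\chi$ near an interior peak and to $t+|\tau|^2$ near a boundary peak, and
\begin{equation}\label{chi}
\partial_\nu\chi=0,\qquad|\nabla\chi|^2\le C\chi,\qquad\chi\le Ch,\qquad\nabla m\cdot\nabla\chi\le-ch .
\end{equation}
All cutoff functions near a peak will be functions of $\chi$, so they satisfy the Neumann condition. We fix such a cutoff $\eta_j$, supported in $O_j$ and equal to $1$ on $O_j\cap O'$. By Laplace's method, $\int_{O_j}\rho_j$ is of order $\alpha^{-k_j/2}$, and for continuous $f$,
\begin{equation}\label{laplace}
\int_{O_j}\rho_j^{\,l}f\Big/\int_{O_j}\rho_j\ \longrightarrow\ l^{-k_j/2}\int_{\Gamma_j}\sigma_jf,\qquad l=1,2 .
\end{equation}

The first lemma says that the drift empties $\Omega\setminus O'$ quickly. For Morse functions it follows from \cite{CL}; related hypotheses appear in \cite{PZ}.

\begin{lemma}\label{escape}
For every $\Lambda>0$ there is $K_0$ such that, for all large $\alpha$, the smallest eigenvalue of $-\Lc+K_0\one_{O'}$ is at least $\Lambda$.
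\end{lemma}

\begin{proof}
Let $\beta=\alpha/d$. Let $X$ be a vector field with $X\cdot\nu\le0$ on $\partial\Omega\cap\operatorname{supp}\phi$. Expanding $\int\rho|\nabla\phi+\phi X|^2\ge0$ and integrating by parts gives
\[
\int\rho|\nabla\phi|^2\ge\int\rho\phi^2\big(\operatorname{div}X+\beta\nabla m\cdot X-|X|^2\big).
\]
We claim that near each $x\notin\M$ the bracket can be made at least $c\alpha$.

Suppose that $x$ is an interior point with $\nabla m\ne0$, or a boundary point at which $\partial_\nu m<0$ or the tangential gradient is nonzero. Then there is a fixed admissible field with $X\cdot\nabla m>0$ near $x$, and the claim follows.

Otherwise (H3) provides a smooth field $e$, tangent to $\partial\Omega$, with $|e|\le1$, $\partial_em(x)=0$ and $\partial_e\partial_em(x)>0$. For $X=\beta(\partial_em)e$ we have $\beta\nabla m\cdot X\ge|X|^2$ and $\operatorname{div}X\ge c\beta$ near $x$. This proves the claim.

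Now take a finite partition $\sum\zeta_i^2=1$, with $\zeta_0$ supported in $O'$ and the other $\zeta_i$ supported in such neighborhoods. Since $\sum|\nabla(\zeta_i\phi)|^2=|\nabla\phi|^2+\phi^2\sum|\nabla\zeta_i|^2$,
\[
\int\rho\big(d|\nabla\phi|^2+K_0\one_{O'}\phi^2\big)\ge\big(\min\{c\alpha,K_0\}-C\big)\int\rho\phi^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{upper}
Given $M>0$, there are $R,C,\gamma>0$ with the following property. Let $\alpha$ be large, $g\le M$ and $u=u[g]$. Put $D_j=\{x\in O_j:\alpha h\le R\}$ and $a_j=\max_{D_j}u$. Then $a_j\le C$ and
\[
u\le C\sum_ja_j\rho_j\one_{O_j}+Ce^{-\gamma\alpha}\quad\text{in }\Omega .
\]
In particular $u$ is uniformly bounded, is exponentially small away from $\M$, and tends to $0$ in $L^p$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Let $\gamma_0=\inf_{O\setminus O'}h/d>0$ and $D=\bigcup D_j$.

\emph{Step 1: a resolvent bound.} Let $\hat\chi$ be a smooth nondecreasing function of $\chi$ that equals $\chi$ in $O'$ and is constant in a neighborhood of $\overline\Omega\setminus O$. By \eqref{chi},
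\begin{equation}\label{lyap}
e^{-\hat\chi}\Lc e^{\hat\chi}\le C_1-c_1\alpha h\one_{O'} .
\end{equation}
Let $\psi$ be the principal eigenfunction in Lemma \ref{escape}, with $\min\psi=1$. Its eigenvalue lies in $[\Lambda,K_0]$. A chain of Harnack inequalities on the scale $1/\alpha$ gives $\psi\le e^{C_0\alpha}$, where $C_0$ does not depend on $\Lambda$ once $\alpha$ is large. We choose, in this order,
\[
s=\min\Big\{\frac12,\frac{\gamma_0}{2C_0}\Big\},\quad\Lambda=\frac{M+1+C_1}{s},\quad K=K_0+M+1+C_1,\quad R=\frac{2K}{c_1}.
\]
Put $Y=\psi^se^{(1-s)\hat\chi}$, so that $1\le Y\le Ce^{\gamma_0\alpha/2}$. The expression $e^{-f}\Lc e^f=\Lc f+d|\nabla f|^2$ is convex in $f$. Therefore
\[
-\frac{\Lc Y}{Y}\ge s(\Lambda-K_0\one_{O'})+(1-s)(c_1\alpha h\one_{O'}-C_1)\ge M+1-K\one_D .
\]
It follows that $B=-A-M+K\one_D$ satisfies $B(\rho Y)\ge\rho Y$, so $B$ has a positive inverse. Let $\Psi=B^{-1}1$. Testing $B\Psi=1$ with $Y$ gives $\int\Psi Y\le\int Y$. By \eqref{local},
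\[
\Psi\le C\alpha^Ne^{\gamma_0\alpha/2}.
\]

\emph{Step 2: a barrier at each peak.} Let $\Phi_j=\rho_j\eta_je^\chi$. In $O_j\cap O'$, \eqref{lyap} gives
\[
B\Phi_j\ge\rho_je^\chi\,(c_1\alpha h-C_1-M+K\one_D)\ge e^{-R/d}\one_{D_j}.
\]
Elsewhere $|B\Phi_j|\le C\alpha e^{-\gamma_0\alpha}$. Hence, with $\gamma=\gamma_0/4$,
\[
B^{-1}\one_{D_j}\le e^{R/d}\big(\Phi_j+C\alpha e^{-\gamma_0\alpha}\Psi\big)\le C\rho_j\one_{O_j}+Ce^{-\gamma\alpha}.
\]

\emph{Step 3.} We have $Bu\le Ku\one_D-u^2\le\frac14K^2\one_D$, so $u\le C$ by Step 2. We also have $Bu\le K\sum a_j\one_{D_j}$, and Step 2 gives the stated bound.
\end{proof}

The next lemma identifies $\Lc$ along a peak. It is trivial when $\Gamma_j$ is a point, and it is proved in Appendix A otherwise.

\begin{lemma}\label{extend}
Every $\varphi\in C^\infty(\Gamma_j)$ has a smooth extension $\tilde\varphi$ to $O_j$, independent of $\alpha$ and constant if $\Gamma_j$ is a point, such that
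\[
|\Lc\tilde\varphi-(L_j\varphi)\circ\pi|\le C\chi^{1/2}(1+\alpha h).
\]
\end{lemma}

\begin{lemma}\label{limit}
Let $g_*$ be smooth, let $g_\alpha\to g_*$ uniformly, and put $u=u[g_\alpha]$. Let $\lambda$ be the largest eigenvalue of $L_j+g_*$ on $\Gamma_j$.
\begin{enumerate}
\item[(a)] If $\lambda>0$, then $u\ge c\rho_j$ in a fixed neighborhood of $\Gamma_j$ for all large $\alpha$.
\item[(b)] If $\lambda<0$, then $u\to0$ uniformly in $O_j$.
\item[(c)] In all cases $\int_{O_j}|u-(W\circ\pi)\rho_j|=o(\alpha^{-k_j/2})$, where $W$ is the largest nonnegative solution of $L_jW+W(g_*-2^{-k_j/2}W)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi>0$ be the eigenfunction for $\lambda$, and let $w=\tilde\varphi\,G(\chi)$. By Lemma \ref{extend} and \eqref{chi}, near $\Gamma_j$,
\begin{equation}\label{wG}
(\Lc+g_*-\lambda)w=\alpha\tilde\varphi\,G'\,\nabla m\cdot\nabla\chi+O\big(|G|\chi^{1/2}(1+\alpha h)+|G'|+\chi|G''|\big).
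\end{equation}
In (a) and (b), $\kappa>0$ is small and fixed before $\alpha\to\infty$. The constants in the estimates of \eqref{wG} do not depend on $\kappa$.

(a) Take $G(\chi)=1-\kappa\chi-\kappa^{-8}\chi^2$. Where $G>0$ we have $\chi^{1/2}<\kappa^2$, $-G'\ge\kappa$ and $\chi|G''|\le|G'|$. There the right side of \eqref{wG} is at least
\[
|G'|(c\alpha h-C)-C\kappa^2G .
\]
The first term is negative only where $\alpha h\le C/c$. At such points $\chi=O(1/\alpha)$, so $|G'|\le2\kappa$ and $G\ge1/2$ for large $\alpha$. Thus the right side of \eqref{wG} is at least $-C\kappa w$, and
\[
(\Lc+g_\alpha)w\ge\tfrac12\lambda w\quad\text{on }\{G>0\}.
\]
If $\ep\max w\le\lambda/2$, then $\ep\rho_jw^+$, extended by zero, is a weak subsolution. This proves (a).

(b) Take $G(\chi)=1+\kappa\chi$. On $\{\chi<\kappa^4\}$ the right side of \eqref{wG} is at most $C\kappa$, so $(\Lc+g_\alpha)w\le-c$ there. Let $\zeta$ be a cutoff supported in this set and equal to $1$ near $\Gamma_j$. Then
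\[
0=\int u\,(\Lc+g_\alpha-u)(\zeta w)\le-c\int\zeta u+C\alpha\int_{\operatorname{supp}\nabla\zeta}u .
\]
The last term is exponentially small by Lemma \ref{upper}, and hence so is $\int\zeta u$. Now (b) follows from \eqref{local} near $\Gamma_j$, and from Lemma \ref{upper} in the rest of $O_j$.

(c) Put $\omega=u/\rho_j$. By Lemma \ref{upper}, $\omega\le C$ in a fixed neighborhood of $\Gamma_j$, and $u$ is exponentially small in the rest of $O_j$. Let $\zeta$ be a cutoff supported in that neighborhood. Multiplying $\Lc\omega+(g_\alpha-u)\omega=0$ by $\rho_j\zeta^2\omega$ and integrating gives
\[
\int\rho_j\zeta^2|\nabla\omega|^2\le C\int_{O_j}\rho_j .
\]
Stretch the variables normal to $\Gamma_j$ by $\sqrt\alpha$. At a boundary peak, stretch $\tau$ by $\sqrt\alpha$ and $t$ by $\alpha$. In the new variables $\omega$ is locally bounded in $H^1$, and its derivatives in the stretched directions tend to $0$ in $L^2_{\rm loc}$. Along a subsequence, $\omega$ therefore converges in $L^2_{\rm loc}$ to a bounded function $W\ge0$ on $\Gamma_j$. The tails are controlled by $\omega\le C$.

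For $\varphi\in C^\infty(\Gamma_j)$, divide the identity $\int u(\Lc+g_\alpha-u)(\eta_j\tilde\varphi)=0$ by $\int_{O_j}\rho_j$ and let $\alpha\to\infty$. By Lemma \ref{extend} and \eqref{laplace},
\[
\int_{\Gamma_j}\sigma_j\big(WL_j\varphi+g_*W\varphi-2^{-k_j/2}W^2\varphi\big)=0 .
\]
So $W$ is a nonnegative solution of the logistic equation in (c). If $\lambda\le0$, the only such solution is zero. If $\lambda>0$, then $W>0$ by (a), and the positive solution is unique. Thus the limit does not depend on the subsequence.
\end{proof}

It remains to describe the response of $V$. From now on, $p=N$. The operator
\[
T_0=-d_2\Delta-m+2\theta
\]
satisfies $T_0\theta=\theta^2>0$, so its smallest eigenvalue $\mu_0$ is positive. For $0\le\mu<\mu_0$, the inverse of $T_0-\mu$ maps $L^p$ into $L^\infty$, and its Green function has a positive lower bound.

\begin{lemma}\label{respV}
Assume only \textup{\textbf{(H1)}}. There are $\ep_*,c_*,C_*>0$ such that, if $f\ge0$ is continuous and $\|f\|_p\le\ep_*$, then $v[f]\ge\theta/2$ and
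\[
c_*\|f\|_1\le\theta-v[f]\le C_*\|f\|_p\quad\text{in }\overline\Omega .
\]
The constants can be kept fixed under uniformly small perturbations of $m$.
\end{lemma}

\begin{proof}
For $v=\theta-y$ we have
\[
d_2\Delta v+v(m-f-v)=T_0y-y^2-f(\theta-y).
\]
Let $y_0=T_0^{-1}(\theta f)$, $\ep=\max y_0\le C\|f\|_p$, and $y=y_0+\ep\theta$. The right side is then $\ep\theta^2-y^2+fy$, which is nonnegative for small $\ep$. So $\theta-y$ is a positive subsolution. This gives the upper bound and $v[f]\ge\theta/2$.

For $y=\theta-v[f]$ the identity gives $T_0y\ge\theta f/2$, and the lower bound follows. The last assertion holds because $\theta$ depends continuously on $m$ and the Green function depends monotonically on the potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
A coexistence state satisfies $U=u[m-V]\le u[m]$ and $V=v[U]$. By Lemmas \ref{upper} and \ref{respV},
\begin{equation}\label{Vtheta}
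\|\theta-V\|_\infty\le C_*\|u[m]\|_p\to0 .
\end{equation}
Now apply Lemmas \ref{upper} and \ref{limit} with $g_\alpha=m-V$ and $g_*=m-\theta$. For \eqref{single}, take $g_\alpha=g_*=m$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s3}

System \eqref{sys} preserves the \emph{competitive order}, in which $(U_1,V_1)$ lies below $(U_2,V_2)$ if $U_1\le U_2$ and $V_1\ge V_2$. We shall use two known consequences; see \cite{Hess,HSW} for (a) and \cite{DH,Ma} for (b). Part (a) is also the route to uniqueness taken in \cite{HN}.

\begin{theorem}\label{mono}
\textup{(a)} Suppose that $(u[m],0)$ and $(0,\theta)$ are nonzero and linearly unstable. Then a coexistence state exists. If, in addition, every coexistence state is linearly stable, then there is exactly one, and it attracts all solutions whose two initial densities are nonnegative and not identically zero.

\textup{(b)} Suppose that a positive subsolution lies below a positive supersolution in the competitive order, and that neither is a steady state. Then there is a steady state between them that is stable in the sense of Lyapunov.
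\end{theorem}

Let $U=u[g]>0$ and
\[
\Hc=-A-g+2U .
\]
Since $\Hc U=U^2>0$, this operator has a positive inverse. The function $z=\Hc^{-1}U$ is the derivative of $u[g+t]$ at $t=0$. The next lemma is the key to the proof. It requires no hypothesis on the critical points of $m$.

\begin{lemma}\label{key}
Let $\delta>0$, $\hat g\ge g+\delta$, $Z=u[\hat g]$ and $q=Z/U\ge1$. Suppose that $\{Z>\delta/2\}\subset S_1\cup S_0$, where
\[
q\le\kappa\ \text{ on }S_1,\qquad q_-\le q\le q_+\ \text{ on }S_0,
\]
for constants $\kappa\ge1$ and $q_+\ge q_-\ge1$. Then
\[
z\le\frac{8\kappa^2}{\delta}\,\frac{q_+}{q_-}\,Z .
\]
\end{lemma}

\begin{proof}
Put $\Gc f=d\,\rho U^{-2}\nabla\cdot(\rho^{-1}U^2\nabla f)$, with the Neumann condition. Then $A(Uf)=fAU+U\Gc f$. The equations for $U$ and $Z$ give
\[
\Hc(Uf)=U(-\Gc f+Uf),\qquad-\Gc q=(\hat g-g-Z+U)q\ge(\delta-Z)q .
\]
By concavity of the logarithm,
\[
-\Gc\log q\ge\delta-Z .
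\]
By Kato's inequality we also have, in the weak sense,
\[
-\Gc\min\{q,q_-\}\ge\one_{\{q<q_-\}}(\delta-Z)q\ge-\kappa^2U .
\]
For the last step, note that a point with $q<q_-$ is not in $S_0$. So either $Z\le\delta/2$ there, or the point lies in $S_1$ and $Zq=q^2U\le\kappa^2U$.

Now let
\[
Q=\log q+\kappa+\frac{q_+}{q_-}\big(\min\{q,q_-\}+\kappa^2\big).
\]
The two inequalities above yield
\[
-\Gc Q+UQ\ge\delta-Z+\kappa U+\frac{q_+}{q_-}\,U\min\{q,q_-\}.
\]
On $S_1$ we have $\kappa U\ge Z$. On $S_0$ the last term equals $q_+U\ge Z$. Elsewhere $Z\le\delta/2$. So the right side is at least $\delta/2$ everywhere, that is, $\Hc(UQ)\ge\delta U/2$.

By the maximum principle $z\le2UQ/\delta$. Finally, $Q\le4\kappa^2(q_+/q_-)q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The assertion about $d_2$ is proved in Appendix B. Since a highest peak is a source, Lemma \ref{limit}(a) gives $u[m]\ge u[m-\theta]>0$ for large $\alpha$. In particular $(0,\theta)$ is linearly unstable. By Lemma \ref{upper}, $\int(m-u[m])>0$ for large $\alpha$, so $(u[m],0)$ is linearly unstable too.

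By Theorem \ref{mono}(a), it suffices to show that along any sequence of coexistence states $(U,V)$ with $\alpha\to\infty$, the states are eventually linearly stable. Put $g=m-V$ and $z=\Hc^{-1}U$.

\medskip\noindent\emph{Step 1: $\|z\|_p\to0$.} Fix $\delta>0$ such that $\lambda_j+2\delta<0$ for every sink. Put $\hat g=m-\theta+2\delta$ and $Z=u[\hat g]$. By \eqref{Vtheta}, $\hat g\ge g+\delta$ for large $\alpha$. Let $D_j$ and $a_j$ be as in Lemma \ref{upper}, applied to $U$.

By Lemmas \ref{upper} and \ref{limit}(b), $Z$ is bounded, tends to $0$ in $L^p$, and tends to $0$ uniformly near the sinks. Moreover, for a fixed $R_1\ge R$, the set $\{Z>\delta/2\}$ is covered by the sets
\[
E_j=\{x\in O_j:\alpha h\le R_1\}
\]
belonging to the sources and the neutral peaks. Let $S_1$ be the union of the former and $S_0$ the union of the latter. By Lemma \ref{limit}(a), $U\ge c$ on $S_1$ and $Z\ge c$ on $S_0$. Hence we may apply Lemma \ref{key} with $\kappa\le C$.

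In case (i), $S_0$ is empty and we take $q_\pm=1$. Then $z\le CZ$, which completes Step 1.

In cases (ii) and (iii), each neutral peak is an interior point $x_j$. In the variable $\sqrt\alpha(x-x_j)$, the equation for $U$ has locally bounded coefficients. By Harnack's inequality, $U$ is comparable to $a_j$ on $E_j$. So Lemma \ref{key} gives
\begin{equation}\label{zZ}
z\le C\,\frac{\max a_j}{\min a_j}\,Z,
\end{equation}
where $j$ ranges over the neutral peaks. In case (ii) the ratio equals $1$, and Step 1 is complete.

Consider case (iii), and let $x_j$ be neutral. By Lemma \ref{limit}(c), $\int_{O_j}U=o(\alpha^{-1/2})$, and hence $a_j\to0$. We also need a lower bound for $a_j$. The highest peak contributes at least $c\alpha^{-1/2}$ to $\|U\|_1$, so Lemma \ref{respV} gives
\[
g\ge m-\theta+c\alpha^{-1/2}.
\]
Since $(m-\theta)(x_j)=0$, Laplace's method gives
\[
\int\rho_j\eta_j^2(m-\theta)=O(\alpha^{-1})\int_{O_j}\rho_j .
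\]
The largest eigenvalue of $A+g-U$ is zero. Its variational characterization, with test function $\eta_j$, yields
\[
\int\rho_j\eta_j^2U\ge\int\rho_j\big(g\eta_j^2-d|\eta_j'|^2\big)\ge c\alpha^{-1/2}\int_{O_j}\rho_j .
\]
As $U\le Ca_j+Ce^{-\gamma\alpha}$ in $O_j$, we obtain $a_j\ge c\alpha^{-1/2}$. The ratio in \eqref{zZ} is therefore $o(\alpha^{1/2})$. Since $\|Z\|_1=O(\alpha^{-1/2})$ and $p=1$, again $\|z\|_p\to0$.

\medskip\noindent\emph{Step 2: linear stability.} Let $T=-d_2\Delta-m+U+2V$. By \eqref{Vtheta}, the potential of $T$ is at least that of $T_0-\mu_0/2$ for large $\alpha$. So $T$ has a positive inverse, and Step 1 gives
\[
y:=T^{-1}(Vz)\le(T_0-\mu_0/2)^{-1}(\theta z)\le C\|z\|_p<1 .
\]
For a perturbation $(\phi,-\psi)$ of $(U,V)$, the linearized eigenvalue problem is the cooperative system
\[
\Hc\phi-U\psi=\mu\phi,\qquad T\psi-V\phi=\mu\psi .
\]
Let $\mu$ be its principal eigenvalue, with $\phi,\psi>0$ and $\max\psi=1$. If $\mu\le0$, then $\Hc\phi\le U$, so $\phi\le z$. Then $T\psi\le Vz$, so $\psi\le y<1$, a contradiction. Hence $\mu>0$.
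\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s4}

In this section $\Omega=(0,1)$, and we write $\theta_m$ to show the dependence on $m$. On an interval where $m$ is constant, adding $P/\alpha$ to $m$ produces the drift $P'$ while hardly changing the growth rate. So, for large $\alpha$, a small perturbation can produce any drift we like. We first construct a drift that holds the population just below its survival threshold, but lets a slight improvement produce a much larger population.

\begin{lemma}\label{amp}
Let $g$ be smooth and positive on a closed interval $[a,b]$, and let $L,t>0$. There are a closed interval $J\subset[a,b]$, a smooth function $P$ on $J$, and $s\in(0,t)$ such that:
\begin{enumerate}
\item[(a)] the largest Dirichlet eigenvalue of $\psi\mapsto d\psi''+P'\psi'+g\psi$ on $J$ is negative;
\item[(b)] the problem
\begin{equation}\label{dir}
(dU'-P'U)'+U(g+s-U)=0\ \text{ in }J,\qquad U=0\ \text{ on }\partial J
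\end{equation}
has a positive solution with $\int_JU>Ls$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a<x_0<x_1<x_2<x_3<b$. Call a smooth function $w$ on $[a,b]$ \emph{admissible} if
\[
w(a)=w(b)=0,\qquad w'>0\text{ on }[a,x_0),\qquad w'<0\text{ on }(x_0,b],
\]
and $dw''+gw=0$ near $x_0$. Such functions exist because $g>0$. For admissible $w$, define a smooth function $P$ by
\[
P'=-\frac{dw''+gw}{w'},\qquad P(x_0)=0 .
\]
Then the operator in (a), on $[a,b]$, has principal eigenfunction $w$ and eigenvalue $0$. The function $\phi=e^{P/d}w$ solves $(d\phi'-P'\phi)'+g\phi=0$.

For $s>0$, let $U_s$ be the positive solution of \eqref{dir} on $[a,b]$. Testing with $w$ gives $\int U_sw(s-U_s)=0$. As $s\to0$, $U_s$ bifurcates from zero in the direction $\phi$. Therefore
\begin{equation}\label{gain}
\frac1s\int U_s\ \longrightarrow\ \mathcal R:=\frac{\int\phi\,\int\phi w}{\int\phi^2w}.
\end{equation}

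We claim that $\mathcal R$ can be made arbitrarily large. On $[x_1,b)$ put $\omega=-w/w'>0$ and $F=-de^{P/d}w'>0$. Then $F'=g\phi$ and $\phi=F\omega/d$, so
\begin{equation}\label{flux}
F(x)=F(x_1)\exp\Big(\int_{x_1}^x\frac{g\,\omega}{d}\Big),\qquad w(x)=w(x_1)\exp\Big(-\int_{x_1}^x\frac1\omega\Big).
\end{equation}
Start from a fixed admissible $w_0$, with corresponding function $\omega_0$. Keep $w=w_0$ on $[a,x_1]$, and change $\omega_0$ on compact subsets of $(x_1,x_2)$ and $(x_2,x_3)$. The second formula in \eqref{flux} then defines a new admissible $w$.

Given $n$, first choose $\omega$ on $(x_2,x_3)$ with $\int_{x_2}^{x_3}\omega\ge n$. For every choice $0<\omega\le\omega_0$ on $(x_1,x_2)$, \eqref{flux} gives
\[
\phi\le C\text{ on }[a,x_2],\qquad\phi\le C_n\text{ on }[x_2,b],\qquad\int\phi\ge\frac{F(b)-F(x_1)}{\max g}\ge cn .
\]
Here $c$ and $C$ do not depend on $n$, and none of the constants depends on the choice on $(x_1,x_2)$. Next choose $\omega$ so small on part of $(x_1,x_2)$ that $C_n^2w(x_2)\le1$. Then $\int\phi^2w\le C$. The interval $[a,x_1]$ gives $\int\phi w\ge c$. Thus $\mathcal R\ge cn$, which proves the claim.

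Choose $w$ with $\mathcal R>L$. By \eqref{gain}, there is $s\in(0,t)$ for which (b) holds on $[a,b]$. Finally, shrink the interval slightly. The eigenvalue becomes negative, and (b) persists.
\end{proof}

Given $m$ and $\alpha$, put
\[
u_t=u[m-\theta_m+t],\qquad v_t=v[u_t],
\]
where in this section the subscript $t$ is a parameter. We say that $(m,\alpha)$ has \emph{property} $(\mathrm P_\ell)$ if there are numbers $0<s_1<t_1<\dots<s_\ell<t_\ell$ such that, on $[0,1]$,
\begin{equation}\label{Pl}
\theta_m-v_{s_i}>s_i,\qquad\theta_m-v_{t_i}<t_i,\qquad v_{t_i}>0\qquad(1\le i\le\ell).
\end{equation}
For fixed $\alpha$, this is an open condition on $m$ in $C^2([0,1])$.

\begin{lemma}\label{many}
If $(m,\alpha)$ has property $(\mathrm P_\ell)$, then \eqref{sys} has at least $\ell$ stable coexistence states.
\end{lemma}

\begin{proof}
By \eqref{Pl}, $u_{s_i}>0$. The pair $(u_t,v_t)$ solves the steady equation for $V$, and
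\[
Au_t+u_t(m-u_t-v_t)=u_t(\theta_m-v_t-t).
\]
So $(u_{s_i},v_{s_i})$ is a strict subsolution and $(u_{t_i},v_{t_i})$ is a strict supersolution above it. By Theorem \ref{mono}(b), there is a stable coexistence state between them. These states are distinct, since $u_{t_i}<u_{s_{i+1}}$.
\end{proof}

Let $X$ be the Fr\'echet space of all $m\in C^\infty([0,1])$ whose derivatives of every positive order vanish at $1/2$. Let $X_0$ be the open subset on which
\[
\min m>0,\qquad m'(0)>0>m'(1),\qquad\theta_m(\tfrac12)<m(\tfrac12)<\max m .
\]
This set is not empty. Indeed, take a function satisfying the first two conditions whose maximum is attained on an interval around $1/2$, and raise it slightly on a part of that interval away from $1/2$.

\begin{lemma}\label{dense}
For each $\ell$, the set of $m\in X_0$ such that $(m,\alpha)$ has property $(\mathrm P_\ell)$ for some $\alpha>\ell$ is open and dense in $X_0$.
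\end{lemma}

\begin{proof}
Only density needs proof. Every element of $X_0$ is a limit in $X$ of functions that are constant near $1/2$. So it suffices to approximate a function $m^1\in X_0$ that is constant on an open interval $I\ni1/2$ on which $g^1:=m^1-\theta_{m^1}>0$.

Let $\ep_*,c_*,C_*$ be the constants of Lemma \ref{respV} for $m$ near $m^1$, and put $C_2=\|g^1\|_\infty+2$. Integrating the logistic equation shows that, for all such $m$, all $\alpha$, and $0\le t\le1$,
\begin{equation}\label{L2}
\|u_t\|_2\le C_2 .
\end{equation}

\medskip\noindent\emph{Step 1: choice of the scales.} Put $t_\ell=\min\{1,C_*\ep_*\}$, and proceed downward in $i$. Given $t_i$, choose a closed interval in $I\setminus\{1/2\}$, disjoint from those already chosen and very short. Apply Lemma \ref{amp} on it with $g=g^1$, $L=1/c_*$ and $t=t_i$. We obtain $J_i$, $P_i$, $s_i<t_i$ and a Dirichlet eigenvalue $\mu_i<0$. By taking the interval short enough, we arrange that
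\begin{equation}\label{short}
C_2|J_i|^{1/2}\le\frac{t_i}{2\ell C_*}.
\end{equation}
If $i>1$, choose $0<t_{i-1}<\min\{s_i,|\mu_i|\}$. For every $g$ uniformly close to $g^1$, we now have:
\begin{enumerate}
\item[(A)] the solution of \eqref{dir} on $J_i$, with $P=P_i$ and $s=s_i$, has mass greater than $s_i/c_*$;
\item[(B)] if $k>i$, the largest Dirichlet eigenvalue of $\psi\mapsto d\psi''+P_k'\psi'+(g+t_i)\psi$ on $J_k$ is negative.
\end{enumerate}

\medskip\noindent\emph{Step 2: the perturbation.} Choose $f\in X$ such that $f'=0$ on each $J_i$, $f'\ne0$ almost everywhere else, $f'<0$ just to the left of each $J_i$, and $f'>0$ just to the right. Put $m^2=m^1+\ep f$.

The sets $\{(m^1)'+\ep f'=0,\ f'\ne0\}$ are disjoint for different $\ep$. So we can take $\ep>0$ arbitrarily small with $(m^2)'\ne0$ almost everywhere outside $\bigcup J_i$. Let $P$ be a smooth function that equals $P_i$ on $J_i$ and vanishes near $1/2$, and put
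\[
m=m^2+P/\alpha .
\]
For large $\alpha$, this function lies in $X_0$ and is as close to $m^1$ as we wish. The drift is $\alpha m'=\alpha(m^2)'+P'$, which equals $P_i'$ on $J_i$. The function $g=m-\theta_m$ converges uniformly to $g^2=m^2-\theta_{m^2}$, and (A) and (B) hold for $g$ and for $g^2$.

\medskip\noindent\emph{Step 3: the mass of $u_{t_i}$.} Write $u=u_{t_i}$. If $\psi\in C^2$ and $\psi'(0)=\psi'(1)=0$, then
\begin{equation}\label{test}
\int_0^1u\Big[d\psi''+\big(\alpha(m^2)'+P'\big)\psi'+(g+t_i-u)\psi\Big]=0 .
\end{equation}
First take $\psi'=\eta\,(m^2)'$ with $0\le\eta\in C_c^\infty(0,1)$. By \eqref{L2}, $\alpha\int u\eta\,|(m^2)'|^2$ is bounded. Hence the mass of $u$ tends to zero on every compact subset of $(0,1)$ on which $(m^2)'\ne0$. Using \eqref{L2} again,
\begin{equation}\label{outside}
\int_{(0,1)\setminus\bigcup J_k}u\to0\quad\text{as }\alpha\to\infty .
\end{equation}

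Next let $k>i$. Let $\psi_0>0$ be the Dirichlet eigenfunction in (B) for $g^2$, with eigenvalue $\mu<0$. Its derivative is positive at the left end of $J_k$ and negative at the right end. For $\kappa>0$ we can therefore extend $\psi_0+\kappa$ to a nonnegative $C^2$ function $\psi$, supported near $J_k$, that is nondecreasing to the left of $J_k$ and nonincreasing to the right. Then $(m^2)'\psi'\le0$ everywhere. By \eqref{L2}, \eqref{test} and \eqref{outside},
\[
|\mu|\int_{J_k}u\psi_0\le C\kappa+o(1),
\]
with $C$ independent of $\kappa$. So $\int_{J_k}u\psi_0\to0$, and \eqref{L2} gives $\int_{J_k}u\to0$.

On the intervals $J_k$ with $k\le i$ we use \eqref{L2} and \eqref{short}. Altogether,
\[
\limsup_{\alpha\to\infty}\|u_{t_i}\|_1\le\sum_{k\le i}C_2|J_k|^{1/2}\le\frac{t_i}{2C_*}.
\]

\medskip\noindent\emph{Step 4: conclusion.} The solution in (A), extended by zero, is a subsolution of the equation for $u_{s_i}$. So for all large $\alpha$,
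\[
\frac{s_i}{c_*}<\|u_{s_i}\|_1\le\|u_{t_i}\|_1<\frac{t_i}{C_*}\le\ep_* .
\]
Lemma \ref{respV}, with $p=1$, now gives \eqref{Pl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For each $n$, consider the set of $m\in X_0$ whose critical points in $\{|x-1/2|\ge1/n\}$ are all non-degenerate. It is open. It is also dense: add $\ep f$, where $f\in X$ has $f'=1$ on that set, and apply Sard's theorem to $m'$.

By Baire's theorem, some $m\in X_0$ belongs to all these sets and to all the sets in Lemma \ref{dense}. This $m$ satisfies (i), and Lemma \ref{many} gives (ii).
\end{proof}

\section{Concluding Remarks}\label{s5}

The proof of Theorem \ref{main2} shows that counterexamples form a residual subset of $X_0$. Since $(\mathrm P_\ell)$ is an open condition, there are also Morse functions, and even polynomials, for which \eqref{sys} has any prescribed number of stable coexistence states or more, at some finite $\alpha$. So Theorem \ref{main1} cannot be extended to all $\alpha$ at which the species coexist. For a different effect of accumulating critical points, on a linear eigenvalue problem, see \cite{BXZZ}.

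Under (H1)--(H3), we have not decided Conjecture \ref{conj} for the finitely many values of $d_2$ at which neutral peaks occur and neither (ii) nor (iii) applies. By \eqref{zZ}, when the neutral peaks are interior points, a counterexample would need two of them with very different amplitudes.

We also do not know whether the conjecture holds for all real analytic $m$. The finer predictions of \cite{LLL} about intermediate $\alpha$, for special classes of $m$, are not addressed here.

\section{Appendix A}

We prove Lemma \ref{extend} when $\dim\Gamma_j>0$. Write $x=\bar x+\xi$, with $\bar x=\pi(x)$ and $\xi$ in the normal space at $\bar x$. The matrix $S=-D^2m(\bar x)$ annihilates the tangent space, and it is positive definite on the normal space. We have $\nabla m(x)=-S\xi+O(|\xi|^2)$.

Since $\varphi\circ\pi$ is constant on normal fibers, its gradient is orthogonal to $S\xi$. Therefore
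\[
\nabla m\cdot\nabla(\varphi\circ\pi)=Q_1(\bar x;\xi)+O(|\xi|^3),
\]
where $Q_1$ is a quadratic form in $\xi$ depending smoothly on $\bar x$.

The map $Q\mapsto S\xi\cdot\nabla_\xi Q$ is invertible on quadratic forms, because its eigenvalues are sums of two positive eigenvalues of $S$. Let $Q_2$ solve $S\xi\cdot\nabla_\xi Q_2=Q_1$, and put $\tilde\varphi=\varphi\circ\pi+Q_2$. Then $\nabla m\cdot\nabla\tilde\varphi=O(|\xi|^3)$, so
\[
\Lc\tilde\varphi=d\Delta\tilde\varphi+O(\alpha|\xi|^3).
\]

It remains to show that $d\Delta\tilde\varphi=L_j\varphi$ on $\Gamma_j$. For $f\in C^\infty(\Gamma_j)$,
\[
\int\rho_j\eta_j(f\circ\pi)\,\Lc\tilde\varphi=-d\int\rho_j\nabla\big(\eta_j\,f\circ\pi\big)\cdot\nabla\tilde\varphi .
\]
Divide by $\int_{O_j}\rho_j$ and let $\alpha\to\infty$. The term $\alpha|\xi|^3$ contributes $O(\alpha^{-1/2})$, and \eqref{laplace} gives
\[
d\int_{\Gamma_j}\sigma_jf\,\Delta\tilde\varphi=-d\int_{\Gamma_j}\sigma_j\nabla_{\Gamma_j}f\cdot\nabla_{\Gamma_j}\varphi=\int_{\Gamma_j}\sigma_jf\,L_j\varphi .
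\]
Since $f$ is arbitrary, the lemma follows.

\section{Appendix B}

We show that, for fixed $m$ and $d_1$, each $\lambda_j$ vanishes for at most finitely many $d_2$. If $m_j\le0$, then $\lambda_j<0$ for all $d_2$. So let $m_j>0$.

First, $\lambda_j>0$ for small $d_2$; for interior points this was observed in \cite[Appendix A]{L1}. Indeed, $\theta\to\max\{m,0\}$ uniformly as $d_2\to0$ \cite[Proposition 3.16]{CC}. Hence $\theta<m_j$ on the relative boundary of $O_j$ in $\overline\Omega$. In $O_j$,
\[
d_2\Delta(\theta-m_j)-\theta(\theta-m_j)=\theta(m_j-m)\ge0 .
\]
By the strong maximum principle and Hopf's lemma, $\theta<m_j$ in $O_j$. Thus $\lambda_j>0$.

Second, $\theta$ is a real analytic function of $\ep=1/d_2\in[0,\infty)$, with values in a H\"older space. For $\ep>0$ this follows from the implicit function theorem, since $T_0$ is invertible. Near $\ep=0$, write $\theta=s+\vartheta$ with $s\in\mathbb R$ and $\int\vartheta=0$. The equation becomes
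\[
\Delta\vartheta+\ep\,\Pi\big[\theta(m-\theta)\big]=0,\qquad\int_\Omega\theta(m-\theta)=0,
\]
where $\Pi$ subtracts the mean. At $\ep=0$ it has the solution $\vartheta=0$, $s=|\Omega|^{-1}\int m>0$. The linearization in $(\vartheta,s)$ there is triangular and invertible. The resulting analytic branch is positive, so it coincides with $\theta$.

As a simple eigenvalue, $\lambda_j$ is therefore analytic in $\ep$ on $[0,\infty)$. It is positive for large $\ep$, so it has finitely many zeros.

\begin{thebibliography}{99}

\bibitem{ALL} I. Averill, K.-Y. Lam and Y. Lou:
\emph{The role of advection in a two-species competition model: a bifurcation approach}, Mem. Amer. Math. Soc. 245, no. 1161 (2017).

\bibitem{BXZZ} X. Bai, X. Xu, K. Zhang and M. Zhou:
\emph{A counterexample for the principal eigenvalue of an elliptic operator with large advection}, arXiv:2311.06475.

\bibitem{BC} F. Belgacem and C. Cosner:
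\emph{The effects of dispersal along environmental gradients on the dynamics of populations in heterogeneous environment}, Canad. Appl. Math. Quart. 3, 379--397 (1995).

\bibitem{CC} R.S. Cantrell and C. Cosner:
Spatial Ecology via Reaction-Diffusion Equations, Wiley (2003).

\bibitem{CCL1} R.S. Cantrell, C. Cosner and Y. Lou:
\emph{Movement toward better environments and the evolution of rapid diffusion}, Math. Biosci. 204, 199--214 (2006).

\bibitem{CCL2} R.S. Cantrell, C. Cosner and Y. Lou:
\emph{Advection-mediated coexistence of competing species}, Proc. Roy. Soc. Edinburgh Sect. A 137, 497--518 (2007).

\bibitem{CL} X. Chen and Y. Lou:
\emph{Principal eigenvalue and eigenfunctions of an elliptic operator with large advection and its application to a competition model}, Indiana Univ. Math. J. 57, 627--657 (2008).

\bibitem{DH} E.N. Dancer and P. Hess:
\emph{Stability of fixed points for order-preserving discrete-time dynamical systems}, J. Reine Angew. Math. 419, 125--139 (1991).

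\bibitem{DHMP} J. Dockery, V. Hutson, K. Mischaikow and M. Pernarowski:
\emph{The evolution of slow dispersal rates: a reaction diffusion model}, J. Math. Biol. 37, 61--83 (1998).

\bibitem{GT} D. Gilbarg and N.S. Trudinger:
Elliptic Partial Differential Equations of Second Order, Springer (1983).

\bibitem{HN} X. He and W.-M. Ni:
\emph{Global dynamics of the Lotka--Volterra competition-diffusion system: diffusion and spatial heterogeneity I}, Comm. Pure Appl. Math. 69, 981--1014 (2016).

\bibitem{Hess} P. Hess:
Periodic-Parabolic Boundary Value Problems and Positivity, Pitman Res. Notes Math. Ser. 247, Longman (1991).

\bibitem{HK} D. Holcman and I. Kupka:
\emph{Concentration of the first eigenfunction for a second order elliptic operator}, arXiv:math-ph/0506059.

\bibitem{HSW} S.-B. Hsu, H.L. Smith and P. Waltman:
\emph{Competitive exclusion and coexistence for competitive systems on ordered Banach spaces}, Trans. Amer. Math. Soc. 348, 4083--4094 (1996).

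\bibitem{L1} K.-Y. Lam:
\emph{Concentration phenomena of a semilinear elliptic equation with large advection in an ecological model}, J. Differential Equations 250, 161--181 (2011); arXiv:1003.5632.

\bibitem{L2} K.-Y. Lam:
\emph{Limiting profiles of semilinear elliptic equations with large advection in population dynamics II}, SIAM J. Math. Anal. 44, 1808--1830 (2012).

\bibitem{LLL} K.-Y. Lam, S. Liu and Y. Lou:
\emph{Selected topics on reaction-diffusion-advection models from spatial ecology}, Math. Appl. Sci. Eng. 1, 150--180 (2020); arXiv:2004.07978.

\bibitem{LN1} K.-Y. Lam and W.-M. Ni:
\emph{Limiting profiles of semilinear elliptic equations with large advection in population dynamics}, Discrete Contin. Dyn. Syst. 28, 1051--1067 (2010).

\bibitem{LN2} K.-Y. Lam and W.-M. Ni:
\emph{Advection-mediated competition in general environments}, J. Differential Equations 257, 3466--3500 (2014).

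\bibitem{Ma} H. Matano:
\emph{Existence of nontrivial unstable sets for equilibriums of strongly order-preserving systems}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 30, 645--673 (1984).

\bibitem{PZ} R. Peng and G. Zhang:
\emph{Asymptotics of the principal eigenvalue of a linear elliptic operator with large advection}, arXiv:2303.16399.

\bibitem{ZX} P. Zhou and D. Xiao:
\emph{Global dynamics of a classical Lotka--Volterra competition-diffusion-advection system}, J. Funct. Anal. 275, 356--380 (2018).

\end{thebibliography}
\end{document}
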